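\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{open}{Open Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\ORS}{\mathsf{ORS}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\E}{\mathbf{E}}

\title{Fully Dynamic Matching via Ordered Ruzsa--Szemer\'edi Graphs\\ with a Linear Loss in the Matching Size}
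\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of maintaining the edges of a $(1-\eps)$-approximate maximum matching in an $n$-vertex graph under edge insertions and deletions. Behnezhad and Ghafari [FOCS'24] bounded its update time in terms of $\ORS_n(\delta n)$, the largest number of matchings of size $\delta n$ in an ordered Ruzsa--Szemer\'edi graph. After the work of Assadi, Khanna, and Kiss [SODA'25] and of Mitrovi\'c and Sheu (2025), the best such bound is $n^{O(1/k)}\cdot\ORS_n(\delta n)$ for any fixed $k$, where $\delta=2^{-\Theta(k)}\poly(\eps)$. A smaller overhead is thus paid for with exponentially smaller induced matchings.

We show that a linear loss suffices. For an absolute constant $c>0$, every $\eps$, and every $2\le k\le\lceil\log n\rceil$, we obtain amortized update time
\[
 n^{1/k}\cdot \ORS_n(c\eps n/k)^{1-1/k}\cdot\poly(\log n,1/\eps)
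\]
in general graphs, against an adaptive adversary. The two ends of this range are $\Ot(\sqrt{n\cdot\ORS_n(\Theta(\eps n))})$ and $\Ot(\ORS_n(\Theta(\eps n/\log n)))$. In particular, any polynomial saving in $\ORS_n(\delta n)$, however small compared to $\delta$, gives a $(1-O(\delta))$-approximation in truly sublinear update time. As a tool, we give a near-linear time algorithm for approximate Tutte--Berge covers.
\end{abstract}

\clearpage
\setcounter{tocdepth}{2}
\tableofcontents
\clearpage

\section{Introduction}

In the \emph{fully dynamic matching} problem, a graph $G=(V,E)$ on $n$ vertices is modified one edge insertion or deletion at a time. An algorithm must hold, after each update, a matching whose size is close to the maximum matching size $\mu(G)$. The measure of efficiency is the time spent per update.

\paragraph{Background on dynamic matching:}
A $1/2$-approximation can be maintained in polylogarithmic or even constant time \cite{BGS11,Sol16}, and an almost $2/3$-approximation in $O(\sqrt n)$ time \cite{BS16}. For ratio $1-\eps$, periodic recomputation takes $O_\eps(n)$ time per update \cite{GP13}. This was lowered to $n/(\log^*n)^{\Omega(1)}$ in \cite{ABKL23} and to $n/2^{\Omega(\sqrt{\log n})}$ in \cite{Liu24,MS25}. Much of this work is driven by the following question, in which the exponent may depend on $\eps$.

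\begin{open}[see \cite{BG24}]\label{op:sublinear}
Can a $(1-\eps)$-approximate maximum matching be maintained in $n^{1-\Omega(1)}$ update time for every fixed $\eps>0$?
\end{open}

Behnezhad and Ghafari \cite{BG24} tied this question to an ordered version of Ruzsa--Szemer\'edi (RS) graphs \cite{RS78}.

\begin{definition}[Ordered Ruzsa--Szemer\'edi graphs \cite{BG24}]\label{def:ors}
An ORS graph is a list of edge-disjoint matchings $M_1,\dots,M_t$ such that each $M_i$ is an induced matching in $M_1\cup\dots\cup M_i$. For real $x>0$, let $\ORS_n(x)$ be the largest $t$ for which there is such a list on $n$ vertices with $|M_i|\ge x$ for all $i$.
\end{definition}

Write $T=\ORS_n(\delta n)$. The algorithm of \cite{BG24} has update time $O_\eps(\sqrt{n^{1+\eps}T}\poly\log n)$, where $\delta$ is exponentially small in $1/\eps$. Assadi, Khanna, and Kiss \cite{AKK25} made it recursive. With $k$ levels, their update time has the form
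\begin{equation}\label{eq:prior}
 n^{1/k+\Theta(\gamma)}\cdot T^{1-1/k},\qquad\text{where }\gamma=2^{-\Theta(k)}\text{ and }\delta\le\gamma\cdot\poly(\eps).
\end{equation}
This is usually summarized as $n^{o(1)}\cdot\ORS_n(\Theta_\eps(n))$. Mitrovi\'c and Sheu \cite{MS25} showed that one can take $\delta=\poly(\gamma\eps)$ in general graphs, at the cost of a factor $(1/\eps)^{O(k)}$ in the update time.

The value of $\delta$ matters. For small constant $\delta$, the construction of \cite{FLN02} gives $T\ge n^{\Omega(1/\log\log n)}$, while $T=\Omega(n)$ once $\delta=2^{-\Theta(\sqrt{\log n})}$ \cite{RS78}. No known result prevents $T$ from growing by a polynomial factor when $\delta$ is replaced with a smaller constant.

\subsection{Our Contributions}

\paragraph{Contribution 1: Dynamic matching.}
Our main result removes the factor $n^{\Theta(\gamma)}$ from \eqref{eq:prior}, raises $\delta$ to $\Theta(\eps/k)$, and makes the remaining overhead a fixed polynomial. Throughout, $\Ot(\cdot)$ hides a factor $(\eps^{-1}\log n)^{O(1)}$ with an absolute exponent.

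\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all $\eps\in(0,1/2]$ and all integers $2\le k\le\lceil\log n\rceil$, both of which may depend on $n$. The edges of a $(1-\eps)$-approximate maximum matching of a fully dynamic $n$-vertex graph can be maintained in amortized update time
\[
 \Ot\Big(n^{1/k}\cdot\ORS_n(c\eps n/k)^{1-1/k}\Big).
\]
The algorithm is randomized, succeeds with high probability against an adaptive adversary, and does not need to know the function $\ORS$.
\end{theorem}

For $k=2$ the update time is $\Ot(\sqrt{n\cdot\ORS_n(c\eps n/2)})$. For $k=\lceil\log n\rceil$ it is $\Ot(\ORS_n(\Theta(\eps n/\log n)))$. To our knowledge, the latter is the first bound with polylogarithmic overhead over an ORS number whose matchings have size $n/\poly\log n$. In \eqref{eq:prior}, matchings of that size allow only $k=O(\log\log n)$, and so leave an overhead of $n^{\Omega(1/\log\log n)}$.

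For fixed $\eps$, it is convenient to compare exponents. Let
\[
 g(\delta)=1-\limsup_{n\to\infty}\frac{\log\ORS_n(\delta n)}{\log n}.
\]

\begin{corollary}\label{cor:exponent}
For fixed $\eps$ and $k$, the update time is at most $n^{1-(1-1/k)\,g(c\eps/k)+o(1)}$. In particular, if $g(\delta)>0$ for every $\delta>0$, then Open Problem~\ref{op:sublinear} has a positive answer.
\end{corollary}

Each of the earlier bounds carries a factor $n^{\Omega(\delta)}$, where $\delta$ is the parameter at which it evaluates $\ORS$. Those bounds are therefore sublinear only if $g(\delta)=\Omega(\delta)$ at that parameter. Corollary~\ref{cor:exponent} needs no quantitative assumption on $g$.

\paragraph{Contribution 2: Approximate Tutte--Berge covers.}
The earlier algorithms reach ratio $1-\eps$ through a boosting framework, which loses at least a polynomial in $\eps$. We work directly with an integral dual solution.

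\begin{definition}[Covers]\label{def:cover}
A \emph{cover} is a pair $\cC=(S,\cP)$, where $S\subseteq V$ and $\cP$ is a family of disjoint subsets of $V\setminus S$, each of size at least two, called \emph{parts}. A pair $uv$ is \emph{covered} if it meets $S$ or lies inside one part. The \emph{value} of the cover is
\[
\val(\cC)=|S|+\sum_{P\in\cP}\lfloor |P|/2\rfloor .
\]
\end{definition}

By the Tutte--Berge formula, $\mu(H)$ is the least value of a cover that covers every edge of $H$. We need a fast approximate version of this fact. For bipartite graphs it is standard, but we did not find it stated for general graphs.

\begin{theorem}\label{thm:cover}
There is a deterministic algorithm that, given $\eta\in(0,1)$ and the list of the $m$ edges of a graph $H$ on at most $n$ vertices, runs in $m\cdot\poly(\log n,1/\eta)$ time and returns a matching $M$ of $H$ and a cover $\cC$ of all edges of $H$ with $\val(\cC)\le(1+\eta)|M|$.
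\end{theorem}

\subsection{Perspective: How Large Can the Matchings Be?}

Behnezhad and Ghafari \cite[Section~2]{BG24} turn any ORS graph with matchings of size $\Theta(\eps n)$ into an update sequence. On this sequence, a $(1-\eps)$-approximation must produce a constant fraction of a new induced matching every $O(n)$ updates. Finding these edges by scanning adjacency lists costs about $\ORS_n(\Theta(\eps n))$ per update. This is not a lower bound for all algorithms, but it identifies the natural target for bounds of this type.

\begin{open}\label{op:clean}
Can a $(1-\eps)$-approximate maximum matching be maintained in $\Ot(\ORS_n(c\eps n))$ update time for an absolute constant $c>0$?
\end{open}

We do not resolve this problem. Theorem~\ref{thm:main} attains the target matching size for every constant $k$, and the target overhead for $k=\lceil\log n\rceil$, but not both at once. How much is lost depends on $g$. For example, suppose that $g(\delta)\sim a/\log^b(1/\delta)$ as $\delta\to0$, for constants $a,b>0$. Then $k=\lceil\log(1/\eps)\rceil$ saves $(1-o(1))\,g(\eps)$ in the exponent as $\eps\to0$. This is asymptotically the saving that Open Problem~\ref{op:clean} asks for.

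\subsection{Connections and Related Work}

\paragraph{Connection to earlier ORS algorithms:}
We keep two ideas of \cite{BG24}. The first is to run a sublinear-time size estimator \cite{Beh21} before paying for a scan. The second is to charge the scans of a decremental graph to an ORS graph, read backwards in time. Our hierarchy of levels is the one implicit in the recursion of \cite{AKK25}. Subsampling matchings to make them induced also appears in \cite{GKK12,BG24,AKK25}. Pratt \cite{Pratt25} showed that ORS and RS numbers have almost the same exponent if the matchings may shrink by a constant factor. His result is combinatorial and can be combined with Theorem~\ref{thm:main}.

\paragraph{Connection to multiplicative weights:}
Sampling constraints and doubling the weights of the violated ones goes back to Clarkson \cite{Cla95}. Assadi \cite{Ass24} applied this scheme to matchings, with vertex and odd-set covers, in the semi-streaming model. Congestion balancing for decremental matching \cite{BGS20,ABD22} is closely related. The inner loop of our algorithm is this scheme. What we add is a bound, in terms of $\ORS$, on the total number of doubling steps over many different matching instances that share a decremental subgraph.

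\section{Our Techniques}

In this informal overview, assume that $G$ is bipartite and that $\mu(G)=\Theta(n)$.

\paragraph{Where the earlier losses come from:}
The algorithms of \cite{BG24,AKK25} charge their work to a matching that they actually find. They try sampling rates that are a factor $n^{\Theta(\gamma)}$ apart and keep the edges found at one rate. This loses $n^{\Theta(\gamma)}$ in time and a factor $\gamma$ in the matching size. In addition, each level of the recursion in \cite{AKK25} uses the next level as an approximate oracle, so the losses multiply.

\paragraph{Overview of the algorithm for Theorem~\ref{thm:main}:}
We charge the work to a matching that is never computed. The edges are split by age into $k$ levels. The youngest level is small enough to read in full. Every other level only loses edges between two of its rebuilds, and each of its edges has a sampling probability, initially about $1/n$.

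To compute a matching, we sample from all levels together and find a matching and a vertex cover of the sample. Suppose that the matching is too small by $\eps n$. Then, in some level, the uncovered edges contain a matching of size $\Omega(\eps n/k)$. The errors of the levels add up, which is why the loss in $k$ is linear. The estimator of \cite{Beh21} identifies such a level in $\Ot(n)$ time. We then \emph{repair} the level: we scan it and double the probability of \emph{every} uncovered edge. The new probabilities are kept until the level is rebuilt.

An edge of probability one is always sampled, and hence covered. So an edge is uncovered in only $O(\log n)$ repairs. Now pick a large uncovered matching for each repair, and keep a random $1/\Theta(\log n)$ fraction of the repairs. A typical edge of a kept matching was covered in all earlier kept repairs, so it does not lie inside the vertex set of any of their matchings. This is the ORS property. Thus there are $\Ot(T)$ repairs between rebuilds, where $T=\ORS_n(\Theta(\eps n/k))$.

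Each repair adds $\Ot(n)$ to the expected sample size, so samples have $\Ot(nT)$ edges outside the youngest level. If the levels have sizes $nTR,nTR^2,\dots,nTR^k\approx n^2$, then everything costs $\Ot(TR)$ per update, where $R=(n/T)^{1/k}$.

When $\mu(G)\ll n$, the usual reduction contracts the graph to $\Theta(\mu(G)/\eps)$ vertices \cite{AKL16,Kiss22}, which would turn $\eps$ into $\eps^2$. We contract only inside the test. The test needs just a constant fraction of the uncovered matching, so $O(\mu(G))$ vertices suffice.

\paragraph{Overview of the proof of Theorem~\ref{thm:cover}:}
We start from a fractional dual solution and remove its large odd sets, which splits the graph into small pieces. We round the vertex values to $\{0,1/2,1\}$ with one common threshold. An exchange argument shows that this costs nothing on average, provided that each piece is re-optimized. Finally, we solve each piece exactly and glue the solutions along the vertices of value $1/2$.

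\section{Preliminaries}

Logarithms are in base two. The dynamic graph is simple, starts with no edges, and receives at most $\poly(n)$ updates. An adaptive adversary chooses each update after seeing the earlier outputs. Amortized update time $U$ means that the first $u$ updates take $O(uU)$ time, for every $u$. ``With high probability'' means with probability $1-n^{-C}$ for any desired constant $C$. We may assume that $\eps\ge1/n$, since $\eps=1/n$ already forces a maximum matching.

For a cover $\cC=(S,\cP)$, let $V(\cC)$ be the union of $S$ and all parts. Definition~\ref{def:cover} immediately gives the following.

\begin{observation}\label{obs:cover}
We have $|V(\cC)|\le3\val(\cC)$, and $\cC$ covers at most $\val(\cC)$ edges of any matching.
\end{observation}

The function $\ORS_n(x)$ is nonincreasing in $x$. We also need to compare different numbers of vertices.

\begin{observation}\label{obs:copies}
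If $N\le n$, then $\ORS_N(\delta N)\le\ORS_n(\delta n/2)$.
\end{observation}
\begin{proof}
Take $\lfloor n/N\rfloor\ge n/(2N)$ disjoint copies of an ORS graph on $N$ vertices, and for each $i$ merge their $i$-th matchings.
\end{proof}

\paragraph{Tools from prior work:}
We use three known algorithms.

\begin{proposition}[\cite{Beh21}]\label{prop:estimate}
Given $\alpha\in(0,1)$ and adjacency matrix access to a graph $X$ on $N\le n$ vertices, one can compute in $N\cdot\poly(\log n,1/\alpha)$ time and queries a number $\widetilde\mu$ such that, with high probability,
\[
\mu(X)/2-\alpha N\le\widetilde\mu\le\mu(X).
\]
\end{proposition}

In \cite{Beh21} the failure probability is $1/\poly(N)$. Taking the median of $O(\log n)$ runs makes it $1/\poly(n)$.

\begin{proposition}[\cite{Edm65}]\label{prop:exact}
Given a graph $F$, one can find in polynomial time a cover of all its edges of value $\mu(F)$.
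\end{proposition}

\begin{proposition}[\cite{DP14}]\label{prop:dual}
Given $\alpha\in(0,1)$ and a graph $H$ with $m$ edges, at most $n$ vertices, and no isolated vertex, one can compute the following deterministically in $m\cdot\poly(\log n,1/\alpha)$ time: a matching $M$, a laminar family $\mathcal B$ of odd vertex sets (represented as a forest), and nonnegative numbers $(y_v)_{v\in V(H)}$ and $(z_B)_{B\in\mathcal B}$ such that
\begin{gather}
y_u+y_v+\sum_{B\in\mathcal B:\,u,v\in B}z_B\ge1\qquad\text{for every edge $uv$ of $H$},\label{eq:feasible}\\
\sum_v y_v+\sum_{B\in\mathcal B}z_B\,\frac{|B|-1}{2}\le(1+\alpha)|M|.\label{eq:objective}
\end{gather}
\end{proposition}

This is the unit-weight case of the algorithm of Duan and Pettie. Its final dual solution satisfies every edge constraint up to a small additive error, and is tight on $M$ up to such an error. It vanishes on unmatched vertices, and each of its odd sets $B$ contains $(|B|-1)/2$ edges of $M$. Scaling it up slightly gives \eqref{eq:feasible} and \eqref{eq:objective}.

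\section{The Dynamic Algorithm for Approximate Maximum Matching}\label{sec:dynamic}

In this section we prove Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:cover}. Most of the work is a data structure for a fixed \emph{scale} $r$, an integer with $1\le r\le2n+1$. It processes all updates but is queried only when $\mu(G)\le r$, and must then return a matching of size at least $\mu(G)-\eps r$. We set
\[
 x=\frac{\eps r}{2k},\qquad N=\min\{20r,n\},\qquad L=\lceil\log n\rceil .
\]
Section~\ref{sec:test} describes the test for uncovered matchings, and Section~\ref{sec:algorithm} gives the algorithm. Sections~\ref{sec:correct} and~\ref{sec:time} analyze its correctness and running time.

\subsection{Testing a Cover in Sublinear Time}\label{sec:test}

We hash the vertices into $N$ \emph{buckets}. As in \cite{Kiss22}, a small family of hash functions works for all inputs at once. For $h:V\to[N]$ and $W\subseteq V$, call $v\in W$ \emph{alone} if no other vertex of $W$ is mapped to $h(v)$.

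\begin{lemma}\label{lem:hash}
For some $\Lambda=O(k^2\eps^{-2}\log n)$, one can sample a family $\cH$ of $\Lambda$ functions $V\to[N]$ that has the following property with high probability. For every $W\subseteq V$ with $|W|\le5r$ and every set $F$ of at least $x$ disjoint pairs in $W$, there is $h\in\cH$ under which at least $|F|/4$ pairs of $F$ have both endpoints alone.
\end{lemma}
\begin{proof}
If $N=n$, take one bijection. Otherwise $N=20r$, and we take independent uniformly random functions. Fix $W$ and $F$, and consider one function $h$. A vertex of $W$ fails to be alone with probability at most $5r/N=1/4$. So the expected number of pairs with both endpoints alone is at least $|F|/2$. Changing one value of $h$ on $W$ changes this number by at most two. By McDiarmid's inequality, it is below $|F|/4$ with probability at most
\[
 \exp\Big(-\frac{2(|F|/4)^2}{4\cdot5r}\Big)\le\exp\Big(-\frac{\eps^2r}{640k^2}\Big).
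\]
All functions fail with at most the $\Lambda$-th power of this probability. A union bound over the at most $(n+1)^{10r}$ choices of $(W,F)$ finishes the proof.
\end{proof}

Each hash value is drawn when first needed and then stored, so no preprocessing is required.

A \emph{labeling} of $[N]$ declares some buckets \emph{dead} and assigns a label to each of the others. A pair of buckets is \emph{open} if neither is dead and their labels differ. A cover $\cC=(S,\cP)$ and a function $h$ define a labeling as follows.
\begin{itemize}[itemsep=0pt]
\item A bucket is dead if it contains a vertex of $S$ or at least two vertices of $V(\cC)$.
\item Otherwise, if it contains a vertex of a part $P$, its label is $P$.
\item Every remaining bucket has a label of its own.
\end{itemize}
For an edge set $E'$, the \emph{test graph} $X(E',\cC,h)$ has vertex set $[N]$. Its edges are the open pairs of the form $\{h(u),h(v)\}$ with $uv\in E'$.

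\begin{lemma}\label{lem:test}
Suppose that $\cH$ has the property in Lemma~\ref{lem:hash}.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $\{h(u),h(v)\}$ is open, then $\cC$ does not cover $uv$.
\item If $\val(\cC)\le r$ and $E'$ contains a matching $F$ of uncovered edges with $x\le|F|\le r$, then $\mu(X(E',\cC,h))\ge x/4$ for some $h\in\cH$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $uv$ meets $S$, then one of its buckets is dead. If it lies in a part $P$, then each of its buckets is dead or has label $P$. This proves (i).

For (ii), the set $W=V(\cC)\cup V(F)$ has at most $3r+2r$ vertices. Take the function $h$ given by Lemma~\ref{lem:hash}, and an edge $uv\in F$ with both endpoints alone. The buckets $h(u)$ and $h(v)$ are distinct and contain no vertex of $V(\cC)$ other than possibly $u$ and $v$. Since $uv$ is uncovered, they form an open pair. Different such edges give disjoint pairs.
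\end{proof}

\subsection{The Dynamic Algorithm via Lemma~\ref{lem:test}}\label{sec:algorithm}

The data structure takes an integer $T\ge1$, which is a guess for the ORS number. Let
\[
 R=\big\lceil(n/T)^{1/k}\big\rceil\qquad\text{and}\qquad b_j=rTR^{j+1}\quad(0\le j<k).
\]
Note that $b_{k-1}\ge rn$. The current edges are partitioned into \emph{levels} $E_0,\dots,E_{k-1}$. Every edge $e\notin E_0$ has a \emph{rank} $\ell(e)\in\{0,\dots,L\}$ and a probability $p_e=2^{\ell(e)-L}$. The family $\cH$ is sampled once.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Algorithm 1:} The data structure for scale $r$.

\medskip
\textsc{Update}, for the $\tau$-th update:
\begin{enumerate}[label=U\arabic*.,itemsep=1pt,topsep=3pt]
\item Put an inserted edge in $E_0$. Remove a deleted edge from its level.
\item For $j=1,\dots,k-1$ in this order: if $b_{j-1}$ divides $\tau$, move all edges of $E_{j-1}$ to $E_j$ and set every rank in $E_j$ to zero. This starts a new \emph{epoch} of level $j$.
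\end{enumerate}

\smallskip
\textsc{Query}, called only when $\mu(G)\le r$. Repeat the following \emph{round}:
\begin{enumerate}[label=Q\arabic*.,itemsep=1pt,topsep=3pt]
\item Let $H$ contain all of $E_0$, and each other edge $e$ independently with probability $p_e$.
\item Apply Theorem~\ref{thm:cover} to $H$ with $\eta=\eps/2$, obtaining $M$ and $\cC$.
\item For each $1\le j<k$ and $h\in\cH$, estimate $\mu(X(E_j,\cC,h))$ by Proposition~\ref{prop:estimate} with $\alpha=\eps/(640k)$.
\item If all estimates are below $x/16$, return $M$.
\item Otherwise, choose one pair $(j,h)$ whose estimate is at least $x/16$. \emph{Repair} level $j$: scan $E_j$ and increase by one the rank of every edge that $\cC$ does not cover.
\item If level $j$ has now had more than $64L\Lambda T$ repairs in its current epoch, \emph{give up}.
\end{enumerate}
\end{minipage}}
\end{center}

An edge of rank $L$ is always in $H$ and is therefore covered. So ranks never exceed $L$. The next two lemmas hold with high probability for any adaptive sequence of $\poly(n)$ operations, provided that $T\le\poly(n)$.

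\begin{lemma}[Correctness]\label{lem:correct}
Every matching returned by Algorithm~1 has size at least $\mu(G)-\eps r$.
\end{lemma}

\begin{lemma}[Runtime]\label{lem:time}
Algorithm~1 spends $\Ot((u+qr)\,TR)$ time on $u$ updates and $q$ queries, stopping early if it gives up. If $T\ge\ORS_n(\eps n/(2^{16}k))$, it never gives up.
\end{lemma}

We first derive the main theorem, using the lazy recomputation of \cite{GP13}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=2^{-21}$ and $T^*=\ORS_n(c\eps n/k)$. For each power of two $r\le2n+1$, run Algorithm~1 with $\eps/32$ in place of $\eps$, starting with $T=1$. When an instance gives up, replace it with a new one whose $T$ is twice as large, insert the current edges into it, and repeat the query. By Lemma~\ref{lem:time}, we always have $T\le2T^*\le n^2$. So each scale uses $O(\log n)$ instances.

We recompute the output matching from time to time. Suppose that the last recomputation produced a matching of size $s\ge(1-\eps/2)\mu_0$, where $\mu_0$ was the maximum matching size at that time. Initially $s=\mu_0=0$. The next recomputation takes place after $w=\lfloor\eps s/4\rfloor+1$ updates. Until then, we only remove deleted edges from the matching. After $a$ insertions and $d$ deletions with $a+d\le\eps s/4$, its size is at least
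\[
 s-d\ \ge\ (1-\eps)\mu_0+a\ \ge\ (1-\eps)\mu(G).
\]
Since $\eps\le1/2$, at the next recomputation we have $\frac78s-1\le\mu(G)\le2s+1$. We query the least scale $r\ge2s+1$, so $\mu(G)\le r\le4s+1$. If $\mu(G)\ge1$, then $r\le11\mu(G)$. By Lemma~\ref{lem:correct}, the answer then has size at least $\mu(G)-\eps r/32\ge(1-\eps/2)\mu(G)$. The last bound is trivial if $\mu(G)=0$. This proves the approximation guarantee.

Now consider the first $u$ updates. A query at scale $r$ follows $w=\Omega(\eps r)$ updates, so the scales of all queries sum to $O(u/\eps)$. Each instance receives at most $2u$ updates, counting its initial insertions. By Lemma~\ref{lem:time}, it spends $\Ot(uTR)$ time, and
\[
TR\le T+n^{1/k}T^{1-1/k}.
\]
Counting the edges of an ORS graph gives $T^*=O(nk/\eps)$. Since $T\le2T^*$, both terms are $\Ot(n^{1/k}(T^*)^{1-1/k})$. Summing over the $O(\log^2n)$ instances proves the theorem.
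\end{proof}

\subsection{Correctness of Algorithm 1}\label{sec:correct}

The property in Lemma~\ref{lem:hash} holds for all $W$ and $F$ simultaneously, so the choices of the adversary do not affect it. Every round uses fresh randomness, so the guarantees for its sample and its estimates hold conditionally on the entire past. Step Q6 limits the number of rounds to $\poly(n)$. By a union bound, we may therefore assume from now on that $\cH$ has the stated property and that all estimates satisfy Proposition~\ref{prop:estimate}.

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
Consider a round in which $|M|<\mu(G)-\eps r$. We show that it does not return. As $|M|\le\mu(G)\le r$,
\[
 \val(\cC)\le|M|+\eps r/2<\mu(G)-\eps r/2\le r.
\]
By Observation~\ref{obs:cover}, a maximum matching of $G$ has more than $\eps r/2$ uncovered edges. None of them is in $E_0$, because $E_0\subseteq H$. So some level $j\ge1$ contains at least $x$, and at most $r$, of them. By Lemma~\ref{lem:test}(ii), we have $\mu(X(E_j,\cC,h))\ge x/4$ for some $h\in\cH$. Since $\alpha N\le x/16$, the corresponding estimate is at least $x/8-x/16=x/16$. Hence Step Q4 does not return.
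\end{proof}

\subsection{Runtime Analysis of Algorithm 1}\label{sec:time}

The next lemma is the only place where ORS graphs enter. Its matchings need not be edge-disjoint.

\begin{lemma}\label{lem:ors}
Let $\pi_1,\dots,\pi_t$ be labelings of $[N]$, and let $M_1,\dots,M_t$ be matchings on $[N]$, each of size at least $z>0$. Suppose that every pair of $M_i$ is open in $\pi_i$, and is open in at most $L$ of the labelings $\pi_1,\dots,\pi_i$. Then
\[
t\le64L\cdot\ORS_N(z/32).
\]
\end{lemma}

We prove it at the end of this section. First we use it to bound the number of repairs and the size of the samples.

\begin{claim}\label{cl:repairs}
In one epoch, a level has at most $64L\Lambda\cdot\ORS_n(\eps n/(2^{16}k))$ repairs.
\end{claim}
\begin{proof}
Fix an epoch of level $j$ and a function $h\in\cH$. Number the repairs of this epoch for which Step Q5 chose $(j,h)$ as $1,\dots,t$, in order of time. Let $\pi_i$ be the labeling defined by $h$ and the cover of repair $i$. Estimates never exceed the true value, so the test graph of repair $i$ has a matching $M_i$ of size at least $x/16$. All pairs of $M_i$ are open in $\pi_i$.

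Take a pair of $M_i$. It is the image under $h$ of an edge $e$ that belongs to $E_j$ at repair $i$. Level $j$ gains no edges within an epoch, so $e$ has been in $E_j$ since the epoch began. If the pair is open in $\pi_s$ for some $s\le i$, then by Lemma~\ref{lem:test}(i), repair $s$ increased the rank of $e$. Ranks do not decrease within an epoch and never exceed $L$. So there are at most $L$ such indices $s$.

Lemma~\ref{lem:ors} now gives $t\le64L\cdot\ORS_N(x/512)$. Since $N\le20r$, we have $x/512\ge\eps N/(2^{15}k)$. Apply Observation~\ref{obs:copies} and sum over $h$.
\end{proof}

\begin{claim}\label{cl:sample}
With high probability, $|H|=\Ot(b_0)$ in every round.
\end{claim}
\begin{proof}
Fix a round and condition on the past. A cover of value at most $2r$ involves at most $6r$ vertices, so there are at most $(n+1)^{12r}$ such covers. Suppose that the edges outside $E_0$ that a given cover leaves uncovered have total probability $\lambda$. Then $H$ avoids all of them with probability at most $e^{-\lambda}$. By a union bound, with high probability every cover of $H$ of value at most $2r$ has $\lambda=O(r\log n)$. This applies to the cover $\cC$ of Step Q2. Hence a repair increases $\sum_ep_e$ by $O(r\log n)$.

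During a query, $G$ has a vertex cover of size at most $2r$, and hence at most $2rn$ edges. If all ranks were zero, we would have $\sum_ep_e\le2r$. Only the repairs in the current epochs affect the ranks, and by Step Q6 there are at most $64kL\Lambda T$ of them. So $\sum_ep_e=\Ot(rT)$, and a Chernoff bound gives $|H\setminus E_0|=\Ot(rT)$. Finally, $|E_0|\le b_0$ and $rT\le b_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
The second statement follows from Claim~\ref{cl:repairs}. For the first, we store the edges of each level and rank in a balanced search tree with access by position. For each $j$ and $h$, we also keep a dictionary that counts the edges of $E_j$ mapped to each pair of buckets.

\emph{Updates.} Inserting, deleting, or moving an edge takes $\Ot(1)$ time, and an edge moves fewer than $k$ times after an insertion. Resetting ranks touches only edges of positive rank, and we charge this to the repairs that raised them. So the updates take $\Ot(u)$ time.

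\emph{Rounds.} All edges in one search tree have the same probability. By skipping geometrically distributed numbers of positions, we draw $H$ in $\Ot(1+|H|)$ time. By Claim~\ref{cl:sample} and Theorem~\ref{thm:cover}, Steps Q1 and Q2 take $\Ot(b_0)$ time. Each labeling is computed in $\Ot(r)$ time. After that, an adjacency query to a test graph needs one comparison of labels and one dictionary lookup, so Step Q3 takes $\Ot(r)$ time. Thus a round takes $\Ot(b_0)=\Ot(rTR)$ time, apart from its repair. At most $q$ rounds have no repair.

\emph{Repairs.} For $j<k-1$, the levels $E_0,\dots,E_j$ all become empty every $b_j$ updates, so $|E_j|\le b_j$. During a query we also have $|E_{k-1}|\le2rn\le2b_{k-1}$. So a repair of level $j$, together with its round, takes $\Ot(b_j)$ time. Level $j$ is empty before update $b_{j-1}$, and an empty level is never repaired. Hence at most $u/b_{j-1}$ of its epochs contain a repair, and by Step Q6 each of them contains $\Ot(T)$ repairs. The total cost is
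\[
 \sum_{j=1}^{k-1}\frac{u}{b_{j-1}}\cdot\Ot(T\,b_j)=\Ot(uTR).\qedhere
\]
\end{proof}

It remains to extract the ORS graph.

\begin{proof}[Proof of Lemma~\ref{lem:ors}]
Make the following choices independently.
\begin{itemize}[itemsep=0pt]
\item Give each $a\in[N]$ a uniformly random \emph{side} $\sigma(a)\in\{0,1\}$.
\item For each $i$, give each label of $\pi_i$ a uniformly random color in $\{0,1\}$.
\item \emph{Select} each index $i$ with probability $1/(2L)$.
\end{itemize}
Let $U_i$ be the set of buckets $a$ that are not dead in $\pi_i$ and whose label has color $\sigma(a)$. Call a pair \emph{crossing} if its endpoints have different sides. The labels of a crossing pair inside $U_i$ have different colors. Therefore
\begin{equation}\label{eq:crossing}
\text{every crossing pair inside $U_i$ is open in $\pi_i$.}
\end{equation}

Let $M_i'$ consist of the pairs of $M_i$ that are crossing, lie inside $U_i$, and are not open in $\pi_s$ for any selected $s<i$. A pair of $M_i$ is crossing with probability $1/2$. Its two labels in $\pi_i$ differ, so given $\sigma$ it lies inside $U_i$ with probability $1/4$. It is open in fewer than $L$ earlier labelings, so the third condition holds, independently, with probability at least $1/2$. Thus $|M_i'|/|M_i|$ lies in $[0,1]$ and has mean at least $1/16$. It follows that it is at least $1/32$ with probability at least $1/32$.

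Call $i$ \emph{good} if it is selected and $|M_i'|\ge z/32$. The set $M_i'$ does not depend on whether $i$ is selected. So the expected number of good indices is at least $t/(64L)$. Fix an outcome with at least this many.

Let $s<i$ be good. Every pair of $M_i'$ is crossing and is not open in $\pi_s$. By \eqref{eq:crossing}, it does not lie inside $U_s$, and $U_s$ contains all vertices of $M_s'$. Hence $M_s'$ is edge-disjoint from the matchings $M_i'$ with good $i>s$, and it is induced in its union with them. Listed by decreasing index, the good matchings form an ORS graph.
\end{proof}

\section{Computing Approximate Tutte--Berge Covers}\label{sec:cover}

In this section we prove Theorem~\ref{thm:cover}. For a vertex set $Q$ of $H$ and a vector $y\in[0,1]^{Q}$, define
\[
 \phi_Q(y)=\max_J\Big(|J|+\sum_{v\in Q\setminus V(J)}y_v\Big),
\]
where $J$ ranges over the matchings of $H[Q]$. We show that $y$ can be made half-integral without increasing $\phi_Q$ on average, and that a half-integral vector yields a cover.

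\subsection{Rounding One Piece}

For $\theta\in[0,1/2)$, let $\rho_\theta(a)$ be $1/2$ if $a>\theta$, be $-1/2$ if $a<-\theta$, and be $0$ otherwise. Put
\[
 y^\theta_v=1/2+\rho_\theta(y_v-1/2)\in\{0,1/2,1\}.
\]
If $\theta$ is uniform in $[0,1/2)$, then $\E[y_v^\theta]=y_v$. Since $\rho_\theta$ is odd and nondecreasing,
\begin{equation}\label{eq:signs}
 a+b\ge0\ \Rightarrow\ \rho_\theta(a)+\rho_\theta(b)\ge0,
 \qquad
 a+b\le0\ \Rightarrow\ \rho_\theta(a)+\rho_\theta(b)\le0.
\end{equation}
The next lemma is the greedy property of matching delta-matroids \cite{Bou89}. We include its short proof.

\begin{lemma}\label{lem:round}
If $\theta$ is uniform in $[0,1/2)$, then $\E[\phi_Q(y^\theta)]=\phi_Q(y)$.
\end{lemma}
\begin{proof}
The quantity maximized in $\phi_Q(y)$ equals $|Q|/2+\sum_{v\in Q\setminus V(J)}(y_v-1/2)$, which is affine in $y$ for fixed $J$. So it suffices to show that a matching $J$ that is optimal for $y$ is optimal for every $y^\theta$.

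Let $J'$ be another matching. Its symmetric difference with $J$ consists of disjoint alternating paths and cycles. Switching $J$ along a cycle does not change the objective. Switching along a path with endpoints $u,v$ changes the objective for $y$ by $a+b$. Here $a=\pm(y_u-1/2)$ and $b=\pm(y_v-1/2)$, with a plus sign for an endpoint that becomes unmatched. By optimality, $a+b\le0$. The same switch changes the objective for $y^\theta$ by $\rho_\theta(a)+\rho_\theta(b)$, which is at most $0$ by \eqref{eq:signs}. Summing over the paths shows that $J'$ is no better than $J$ for $y^\theta$.
\end{proof}

\begin{lemma}\label{lem:local}
Given $y\in\{0,1/2,1\}^Q$, one can find in $\poly(|Q|)$ time a partition of $Q$ into two possibly empty sets $S_Q,C_Q$ and a family $\cP_Q$ of further sets, such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item every edge of $H[Q]$ meets $S_Q$, lies in $C_Q$, or lies in a set of $\cP_Q$;
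\item vertices of value $1$ are in $S_Q$, and vertices of value $1/2$ are in $S_Q\cup C_Q$;
\item $\cost_Q:=|S_Q|+|C_Q|/2+\sum_{P\in\cP_Q}\lfloor|P|/2\rfloor\le\phi_Q(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ and $Y$ be the sets of vertices of value $1$ and $1/2$, respectively. For $i\in\{0,1\}$, form a graph $F_i$ from $H[Q\setminus Z]$ by adding a set $D$ of $i$ new vertices and making $Y\cup D$ a clique. A matching of $F_i$ consists of a matching $J$ of $H[Q\setminus Z]$ and at most $(|Y\setminus V(J)|+i)/2$ added edges. So
\[
 \mu(F_i)\le\phi_Q(y)-|Z|+i/2.
\]
Since $2\phi_Q(y)$ is an integer, the right side is not an integer for one value of $i$. For that value,
\begin{equation}\label{eq:parity}
 \mu(F_i)\le\phi_Q(y)-|Z|+i/2-1/2.
\end{equation}

By Proposition~\ref{prop:exact}, compute a cover $(S,\cP)$ of $F_i$ of value $\mu(F_i)$. Regard each vertex outside $S$ and the parts as a singleton part. The clique $(Y\cup D)\setminus S$ lies inside one part $C$. If this clique is empty, take $C=\emptyset$. Let $S_Q=Z\cup(S\setminus D)$ and $C_Q=C\setminus D$, and let $\cP_Q$ consist of the other parts. Then (i) and (ii) hold.

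Replacing $\lfloor|C|/2\rfloor$ with $|C|/2$ costs at most $1/2$. Removing $D$, which lies in $S\cup C$, saves at least $i/2$. Therefore
\[
 \cost_Q\le|Z|+\mu(F_i)+1/2-i/2.
\]
We try both values of $i$ and keep the cheaper result. By \eqref{eq:parity}, it satisfies (iii).
\end{proof}

\subsection{Combining the Pieces}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Ignore isolated vertices, and apply Proposition~\ref{prop:dual} with $\alpha=\eta/3$. We return its matching $M$, and construct the cover in three steps.

\paragraph{Step 1: Small pieces.}
Let $s=\lceil1/\alpha\rceil$. We remove the large odd sets in the standard way. For each $B\in\mathcal B$ with $|B|>s$, add $z_B/2$ to $y_v$ for all $v\in B$, and discard $B$. This takes one top-down pass over the forest. It preserves \eqref{eq:feasible}, and it multiplies the contribution of $B$ to \eqref{eq:objective} by $|B|/(|B|-1)\le1+\alpha$. Then replace each $y_v$ with $\min\{y_v,1\}$, which also preserves \eqref{eq:feasible}.

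The \emph{pieces} are the maximal remaining sets of $\mathcal B$, together with a singleton for each vertex outside them. They partition the vertices and have size at most $s$. Every edge $uv$ between two pieces has $y_u+y_v\ge1$. For a piece $Q$ and a matching $J$ of $H[Q]$, summing \eqref{eq:feasible} over $J$ gives
\[
 |J|\le\sum_{v\in V(J)}y_v+\sum_{B\in\mathcal B:\,B\subseteq Q}z_B\frac{|B|-1}{2}.
\]
Add $\sum_{v\in Q\setminus V(J)}y_v$ to both sides, maximize over $J$, and sum over the pieces. We obtain
\begin{equation}\label{eq:pieces}
 \sum_Q\phi_Q(y)\le(1+\alpha)^2|M|\le(1+\eta)|M|.
\end{equation}

\paragraph{Step 2: A common threshold.}
As $\theta$ varies, the restriction of $y^\theta$ to a piece takes at most $s+1$ values. Apply Lemma~\ref{lem:local} to each of them. Sort the breakpoints of all pieces and sweep over them to find the $\theta$ that minimizes $\sum_Q\cost_Q$. All of this takes $m\cdot\poly(\log n,s)$ time. The minimum is at most the average over $\theta$. So Lemma~\ref{lem:local}(iii), Lemma~\ref{lem:round}, and \eqref{eq:pieces} give $\sum_Q\cost_Q\le(1+\eta)|M|$.

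\paragraph{Step 3: Gluing.}
For this $\theta$, let $S=\bigcup_QS_Q$. As parts, take the single set $C^*=\bigcup_QC_Q$ and all sets in the families $\cP_Q$, omitting sets of size less than two. The resulting cover has value at most $\sum_Q\cost_Q$.

Edges inside a piece are covered by Lemma~\ref{lem:local}(i). An edge $uv$ between two pieces has $y^\theta_u+y^\theta_v\ge1$ by \eqref{eq:signs}. So either one endpoint has value $1$, or both have value $1/2$. By Lemma~\ref{lem:local}(ii), the edge meets $S$ or lies inside $C^*$.
\end{proof}

\end{document}
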